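\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\aff}[1]{\widetilde{#1}}
\newcommand{\Hec}{\mathcal{H}}
\newcommand{\TL}{\mathrm{TL}^{(3)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Two-step elements]{Two-step elements and a higher Temperley--Lieb algebra for simply laced Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The generalized Temperley--Lieb algebra of a simply laced Coxeter group is the quotient of its Hecke algebra by the symmetrizers of type $A_2$. By a theorem of Fan and Graham, it has a basis indexed by the fully commutative elements. We prove a basis theorem for the next quotient, by the symmetrizers of type $A_3$, for every simply laced Coxeter graph. This extends the $\mathfrak{sl}_3$ web algebra from paths to arbitrary graphs. The basis is indexed by the elements for which no three inversions add up to a root, and we show that these are exactly the elements having no longest element of type $A_3$ as a factor. We then count these elements and their involutions in finite type, and determine their order of growth in all simply laced affine types.
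\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(W,S)$ be a simply laced Coxeter system, so that its Coxeter graph is an arbitrary finite simple graph. Let $\Hec$ be its Hecke algebra over $\Z[q]$, with standard basis $(T_w)$, and put $C_I=\sum_{u\in W_I}T_u$ whenever the parabolic subgroup $W_I$ is finite. The theory of \emph{fully commutative} (FC) elements rests on three results.
\begin{itemize}
\item An element is FC if and only if it has no factor which is a longest element of type $A_2$ (Stembridge~\cite{St1}).
\item This holds if and only if no two of its inversions add up to a root (Fan and Stembridge~\cite{FS}).
\item The FC elements index a basis of the generalized Temperley--Lieb algebra, that is, of the quotient of $\Hec$ by the $C_I$ with $I$ of type $A_2$ (Fan~\cite{Fan}, and Graham~\cite{Graham} for all Coxeter groups).
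\end{itemize}
The third result gives an algebraic meaning to the enumeration of FC elements and FC involutions. This enumeration was carried out by Stembridge~\cite{St3}, and according to the length by Biagioli, Jouhet and Nadeau~\cite{BJN,BJNinv}, who found ultimately periodic growth in affine types.

For the symmetric group, the Temperley--Lieb algebra is the first of a sequence of quotients, namely the centralizer algebras of the quantum groups of $\mathfrak{sl}_2,\mathfrak{sl}_3,\dots$ on tensor space (see~\cite{BK,Hae}). They have bases indexed by the permutations avoiding $321$, $4321$, and so on~\cite{RSS}, and the second one is described by Kuperberg's webs~\cite{Kup}. These facts come from Schur--Weyl duality and the Robinson--Schensted correspondence. Neither tool is available for a general graph, and we know of no earlier basis theorem in that generality beyond the first quotient.

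\medskip

In this paper we prove the analogues of the three results above for the second quotient, for all graphs. Call $w\in W$ \emph{two-step} if no three of its inversions add up to a root. This means that the subalgebra of the Kac--Moody algebra spanned by the corresponding root spaces is two-step nilpotent, whereas it is abelian for a FC element. Our main result combines Theorems~\ref{thm:factor} and~\ref{thm:basis}.

\medskip
\noindent\textbf{Theorem.} \emph{Let $(W,S)$ be any simply laced Coxeter system.}
\begin{enumerate}[(1)]
\item \emph{An element of $W$ is two-step if and only if it has no factor which is the longest element of a standard parabolic subgroup of type $A_3$.}
\item \emph{The algebra}
$$\TL(W):=\Hec\big/\big(C_I : I\subseteq S \text{ of type } A_3\big)$$
\emph{is a free $\Z[q]$-module, and the images of the $T_w$ with $w$ two-step form a basis.}
\end{enumerate}
\medskip

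Given (1), it is easy to see that these images span the quotient, and the difficulty is their linear independence. We prove it by a confluence argument in the spirit of Bergman's diamond lemma~\cite{Bergman}. Heaps cannot be used, because the reduced words of a two-step element may form many commutation classes. Our substitute is a lemma which finds squares and cubes of roots in inversion sets (Lemma~\ref{lem:cube}). With it we show that every ambiguity is either resolved by induction and by sums over double cosets, or lies in a finite parabolic subgroup of type $A$.

\medskip

The basis theorem turns the enumeration of two-step elements and two-step involutions of a finite group into a question on characters. In type $D_n$, for example, the number of two-step elements is
$$\sum_{k=0}^n\frac{1}{k+1}\binom{2k}{k}\binom nk^2-\frac12\binom{2n}{n}$$
(see Proposition~\ref{prop:finite}). It also identifies the growth of $\TL(W)$ with that of the set of two-step elements. In affine types, the numbers of two-step elements and of two-step involutions of a given length are ultimately quasi-polynomials, of the following degrees (see Proposition~\ref{prop:affine}):
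$$\begin{array}{l||c|c|c|c|c|c}
\textsc{Type}&\aff{A}_n\ (n\geq2)&\aff{D}_n\ (n\text{ odd})&\aff{D}_n\ (n\text{ even})&\aff{E}_6&\aff{E}_7&\aff{E}_8\\ \hline
\textsc{Elements}&1&1&1&1&0&0\\
\textsc{Involutions}&0&0&1&0&0&0
\end{array}$$
Degree $0$ means ultimate periodicity. The periodicity found in~\cite{BJNinv} for FC involutions thus persists for two-step involutions, except in one family.

\medskip

Section~\ref{sec:roots} contains the results on inversion sets and the proof of (1). In Section~\ref{sec:pairs} we study elements having two factors of type $A_3$ in critical position. The basis theorem is proved in Section~\ref{sec:basis}, and Section~\ref{sec:enum} deals with enumeration.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inversions, cubes and two-step elements}\label{sec:roots}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Inversion sets and their ends}

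Background on Coxeter groups can be found in~\cite{BB,Humphreys}. Throughout, $S$ is finite and $m_{st}\in\{2,3\}$ for $s\neq t$. We write $w=x\cdot u\cdot y$ if $w=xuy$ and the lengths add up. Then $x$ is a \emph{prefix} and $u$ is a \emph{factor} of $w$. The longest element of a finite $W_I$ is denoted by $w_I$.

Let $\Phi$ be the root system, with simple roots $\alpha_s$. The invariant form is normalized by $(\alpha_s,\alpha_s)=2$, so it takes integer values on $\Phi$. If $\alpha,\beta$ are roots and $(\alpha,\beta)=\pm1$, then $\beta\mp\alpha$ is a root. The set of \emph{inversions} of $w$ is
$$N(w)=\{\beta\in\Phi:\ \beta>0,\ w^{-1}\beta<0\}.$$
A reduced word $s_1\cdots s_l$ of $w$ lists $N(w)$ as the \emph{root sequence} $(s_1\cdots s_{i-1}\alpha_{s_i})_{1\le i\le l}$, and
\begin{equation}\label{eq:split}
N(x\cdot u\cdot y)=N(x)\sqcup xN(u)\sqcup xuN(y).
\end{equation}
A root which is a sum of inversions is an inversion, and a root which is a sum of positive non-inversions is not. Applying this to prefixes, we see that if $\alpha,\beta,\alpha+\beta$ are inversions, then $\alpha+\beta$ lies between $\alpha$ and $\beta$ in every root sequence. An inversion is \emph{indecomposable} if it is not a sum of two inversions.

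The first terms of root sequences are called the \emph{left ends} of $w$, and the last terms its \emph{right ends}. The left ends are the simple roots in $N(w)$ and correspond to the left descents. The right ends are the roots $-w\alpha_s$ with $s$ a right descent. An end is \emph{initial} if it is only a left end, \emph{final} if it is only a right end, and \emph{free} if it is both.

The linear isometry $-w^{-1}$ maps $N(w)$ onto $N(w^{-1})$ and reverses root sequences. Each statement below thus has a \emph{dual}, with left and right exchanged. For instance, all ends are indecomposable, and two distinct left ends, or two distinct right ends, have a nonpositive product. Writing $w=u\cdot y$ with $u\in W_K$ and $y$ minimal in $W_Ky$, we also get:
\begin{equation}\label{eq:parabolic}
\text{if all right ends of $w$ are roots of $W_K$, then $w\in W_K$.}
\end{equation}

\begin{lemma}\label{lem:basic}
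Let $w\in W$ and $\alpha,\beta\in N=N(w)$.
\begin{enumerate}[\rm(a)]
\item We have $(\alpha,\beta)\geq-1$. If equality holds, then $\alpha+\beta\in N$.
\item A nonempty sum $z$ of inversions satisfies $(z,z)\geq2$, with equality if and only if $z\in N$. If $z\in N$ and there are at least two summands, one of them can be deleted so that the sum remains in $N$.
\item If $t\in S$ and $\alpha_t\notin N$, then $(\beta,\alpha_t)\leq1$. If equality holds, then $\beta-\alpha_t\in N$.
\item If $\alpha\ne\beta$ occur in both orders in root sequences of $w$ and $(\alpha,\beta)>0$, then $(\alpha,\beta)=1$ and one of $\pm(\beta-\alpha)$ is in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(\alpha,\beta)\leq-2$, infinitely many roots are nonnegative combinations of $\alpha$ and $\beta$, whereas $N$ is finite. The second assertion is clear.

(b) By (a), two summands with a negative product can be merged into one inversion. When this is no longer possible, $(z,z)$ is at least twice the number of summands. This proves the first assertion. If $z\in N$, some summand $\gamma$ has $(\gamma,z)\geq1$, and then $(z-\gamma,z-\gamma)\leq2$.

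(c) Apply (a) to $\alpha_t,t\beta\in N(tw)$. In case of equality, $\beta-\alpha_t=t\beta$ is positive and is made negative by $w^{-1}$.

(d) Take prefixes $u,u'$ with $\beta\in N(u)\setminus N(u')$ and $\alpha\in N(u')\setminus N(u)$. Then $u^{-1}\alpha$ and $-u^{-1}\beta$ are inversions of $u^{-1}u'$, so $(\alpha,\beta)=1$ by (a). By symmetry we may assume that the root $\beta-\alpha$ is positive. It then lies in $N(u)\subseteq N$.
\end{proof}

\subsection{The cube lemma}

If $u$ is a minimal prefix of $w$ such that $\beta\in N(u)$, then $\beta$ is the only right end of $u$. The next lemma describes this situation. It was suggested by the convexity relations of Levendorskii and Soibelman~\cite{LS} and by the filtrations of modules over preprojective algebras in~\cite{BKT}, but its proof uses neither.

\begin{lemma}[Cube lemma]\label{lem:cube}
Suppose that $\beta$ is the only right end of $u$. Let $\alpha\in N(u)$, and assume that $n:=2-(\alpha,\beta)\geq1$. Then there are pairwise orthogonal roots $\gamma_1,\dots,\gamma_n$ such that $\beta=\alpha+\gamma_1+\dots+\gamma_n$, and such that all the vertices $\alpha+\sum_{i\in A}\gamma_i$, for $A\subseteq\{1,\dots,n\}$, belong to $N(u)$.
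\end{lemma}

Since the vertices have norm $2$, we then have $(\alpha,\gamma_i)=-1$ and $(\beta,\gamma_i)=1$. For example, if $u=s_2s_1s_3s_2$ in type $A_3$ and $\alpha=\alpha_2$, then $\beta=\alpha_1+\alpha_2+\alpha_3$ and the $\gamma_i$ are $\alpha_1$ and $\alpha_3$.

\begin{proof}
For $n=1$ take $\gamma_1=\beta-\alpha$. By Lemma~\ref{lem:basic}(a) we may therefore assume $n\in\{2,3\}$, and we use induction on $\ell(u)\ge 2$. Let $s$ be a left descent of $u$. Then $N(su)=s(N(u)\setminus\{\alpha_s\})$, and $s\beta$ is the only right end of $su$. By induction, the lemma holds for all inversions of $u$ other than $\alpha_s$. So we may assume that $s$ is the only left descent of $u$ and that $\alpha=\alpha_s$.

Let $t$ be the second letter of a reduced word of $u$. It is not a left descent, so it does not commute with $s$. Hence $\alpha_t\notin N(u)$ and $\alpha':=\alpha+\alpha_t\in N(u)$. Put $c=(\beta,\alpha_t)$ and $n'=2-(\alpha',\beta)=n-c$. Lemma~\ref{lem:basic} gives $c\leq1$ and $n'\leq3$. Thus $c\in\{-1,0,1\}$ and $n'\geq1$, and there is a cube from $\alpha'$ to $\beta$, with edges $\gamma_1,\dots,\gamma_{n'}$. Since $(\alpha',\alpha_t)=1$, Lemma~\ref{lem:basic}(c) applied to $\alpha'+\gamma_i$ shows that the integers $(\gamma_i,\alpha_t)$ are nonpositive. Their sum is $c-1$. We use Lemma~\ref{lem:basic}(c) again in each of the three cases.
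\begin{itemize}
\item If $c=1$, all $\gamma_i$ are orthogonal to $\alpha_t$. We can subtract $\alpha_t$ from every vertex and stay in $N(u)$, so we adjoin $\alpha_t$ as a new edge.
\item If $c=0$, every vertex has product $0$ or $1$ with $\alpha_t$. So $t$ maps the cube into $N(u)$. It sends $\alpha'$ to $\alpha$ and fixes $\beta$.
\item If $c=-1$, then $n=2$, $n'=3$, and one edge $\gamma$ is orthogonal to $\alpha_t$. Both $\alpha+\gamma=(\alpha'+\gamma)-\alpha_t$ and $\beta-\gamma$ are in $N(u)$. As $(\beta-\gamma,\alpha)=1$, the vector $\beta-\gamma-\alpha$ is a root, and it is orthogonal to $\gamma$. These are the two required edges.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:forced}
Let $\beta\in N(w)$ be indecomposable and not simple, and let $u$ be a minimal prefix of $w$ with $\beta\in N(u)$. Then each left end of $u$ precedes $\beta$ in every root sequence of $w$.
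\end{corollary}

\begin{proof}
Let $\alpha=\alpha_s$ be a left end of $u$, and suppose that a prefix $u'$ has $\beta\in N(u')$ and $\alpha\notin N(u')$. By Lemma~\ref{lem:basic}(d) we have $(\alpha,\beta)\leq1$, so Lemma~\ref{lem:cube} applies. The edges $\gamma_i=s(\alpha+\gamma_i)$ are positive roots. Their sum $\beta-\alpha$ is made negative by $u'^{-1}$, so one of them lies in $N(u')\subseteq N(w)$. Then $\beta=(\beta-\gamma_i)+\gamma_i$ is decomposable, a contradiction.
\end{proof}

\subsection{Triads and two-step elements}

\begin{definition}
A \emph{triad} of $w$ consists of three inversions whose sum is a root. The element $w$ is \emph{two-step} if it has no triad. An \emph{occurrence} in $w$ is a triple $F=(x,I,y)$, where $I\subseteq S$ has type $A_3$ and $w=x\cdot w_I\cdot y$.
\end{definition}

The three pairwise products in a triad $\Pi$ add up to $-2$, so by Lemma~\ref{lem:basic}(a) they are $-1,-1,0$. Thus $\Pi$ is a simple system of type $A_3$, and its six positive roots are inversions. Two roots of $\Pi$ are \emph{neighbours} if their product is $-1$. In a symmetric group, triads are the occurrences of the pattern $4321$.

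An occurrence $(x,I,y)$ gives the triad $\{x\alpha_s:s\in I\}$. The following converse is due to Tenner~\cite{Tenner} in type $A$.

\begin{theorem}\label{thm:factor}
An element of $W$ is two-step if and only if it has no factor $w_I$ with $I$ of type $A_3$.
\end{theorem}

\begin{proof}
Suppose that $w$ has a triad $\Pi$. We must find an occurrence. After deleting letters on the left, we may assume that $sw$ is two-step for every left descent $s$. By~\eqref{eq:split}, every triad of $w$ then contains every left end.

Suppose that $\beta\in\Pi$ is not simple. Let $u$ be a minimal prefix with $\beta\in N(u)$, and let $\alpha$ be a left end of $u$. Then $\alpha\in\Pi\setminus\{\beta\}$, so $(\alpha,\beta)\leq0$. Lemma~\ref{lem:cube} gives inversions $\alpha+\gamma_1$ and $\beta-\gamma_1$, both different from $\alpha$. With the third root of $\Pi$ they form a triad which omits $\alpha$, a contradiction. So $\Pi$ consists of simple roots. They correspond to a set $I$ of left descents, and $w_I$ is a prefix of $w$.
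\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pairs of occurrences}\label{sec:pairs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $F=(x,I,y)$ be an occurrence in $w$. We write $\Pi$ for its triad, $\theta$ for the sum of $\Pi$, and $X=xN(w_I)$ for the six positive roots that $\Pi$ generates. An indecomposable inversion in $X$ belongs to $\Pi$. The inversions in $N(x)$ are said to come \emph{before} $F$, and those in $xw_IN(y)$ \emph{after} $F$. The reverse of a root sequence of $w_I$ is again one, so any two roots of $X$ occur in both orders in root sequences of $w$. For a second occurrence $F'$ we use the same notation with primes.

\subsection{Occurrences which cover the ends}

\begin{lemma}\label{lem:cover}
Suppose that $\Pi\cup\Pi'$ consists of indecomposable inversions and contains all the ends of $w$.
\begin{enumerate}[\rm(a)]
\item If $\beta\in\Pi'$ is not a left end, then $\beta$ comes after $F$. Moreover, if $u$ is a minimal prefix with $\beta\in N(u)$, every left end of $u$ is an initial end of $w$ and belongs to $\Pi$.
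\item Every root of $\Pi\cup\Pi'$ is an end, and every root of $\Pi\cap\Pi'$ is free.
\item $\Pi'$ contains a final end if and only if $\Pi$ contains an initial end.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:forced}, a left end $\alpha$ of $u$ always precedes $\beta$. So $\alpha$ is not a right end of $w$, and $\alpha\notin\Pi'$. Hence $\alpha\in\Pi$. It follows that $\beta\notin X$, and that $\beta$ comes after $F$. This is (a). Dually, a root of $\Pi'$ which is not a right end comes before $F$. Together with the same statements for $\Pi$, this gives (b). One implication of (c) follows from (a), and the other from its dual with $F$ and $F'$ exchanged.
\end{proof}

\subsection{Crossing occurrences}

\begin{definition}\label{def:crossing}
Two occurrences $F,F'$ in $w$ are \emph{crossing} if:
\begin{enumerate}[(i)]
\item $\Pi$ and $\Pi'$ are the only triads of $w$, and no root is a sum of four inversions;
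\item $\Pi\cup\Pi'$ is the set of ends of $w$;
\item each of $\Pi,\Pi'$ contains an initial end and a final end.
\end{enumerate}
\end{definition}

The permutations $53421$ and $632541$ provide examples. By Lemma~\ref{lem:cover}(b), crossing occurrences satisfy $|\Pi\cap\Pi'|\leq1$. The definition is self-dual and symmetric in $F$ and $F'$.

\begin{lemma}\label{lem:weights}
Let $F,F'$ be crossing, let $\eta\in N(w)\setminus X$, and let $\beta\in\Pi$.
\begin{enumerate}[\rm(a)]
\item If $(\eta,\beta)=-1$, then $\eta$ has a nonnegative product with the two other roots of $\Pi$, and a positive product with each neighbour of $\beta$.
\item If $\eta$ comes after $F$, $\beta$ is a right end and $(\eta,\beta)>0$, then $(\eta,\beta)=1$ and $\eta-\beta$ is an inversion which comes after $F$.
\item If $\eta$ comes after $F$, and both $\beta$ and one of its neighbours are right ends, then $(\eta,\beta)=0$.
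\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\beta^*\in\Pi\setminus\{\beta\}$. If it is a neighbour of $\beta$, then $(\eta,\beta+\beta^*)\geq-1$, so $(\eta,\beta^*)\geq0$. Hence, if the assertion fails for $\beta^*$, then $\{\eta,\beta,\beta^*\}$ is a triad. It shares exactly two roots with $\Pi$, so it is neither $\Pi$ nor $\Pi'$, which is impossible.

(b) The roots $\eta$ and $\beta$ occur in both orders, and $\beta$ is indecomposable. Lemma~\ref{lem:basic}(d) gives $(\eta,\beta)=1$ and $\eta-\beta\in N(w)$. Since $\eta$ lies between $\beta$ and $\eta-\beta$, the latter comes after $F$.

(c) Otherwise we may assume by (b) that $(\eta,\beta)=-1$. Let $\beta^*$ be a neighbour which is a right end. By (a) and (b), $\eta-\beta^*$ is an inversion outside $X$. It has product $-1$ with $\beta^*$ and $0$ with $\beta$, contrary to (a).
\end{proof}

\begin{proposition}\label{prop:crossing}
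If $w$ has two crossing occurrences, then $w\in W_K$ for some $K\subseteq S$ of finite type $A$.
\end{proposition}

\begin{proof}
Suppose first that $\Pi$ contains exactly one initial end $\alpha=\alpha_s$. Take a minimal prefix whose inversion set contains a given final end of $\Pi'$. It has length at least two, and by Lemma~\ref{lem:cover}(a) its only left descent is $s$. Its second letter $t$ is therefore adjacent to $s$, and $\alpha+\alpha_t\in N(w)$. We treat two of the possibilities for $\alpha_t$.

\smallskip
\emph{Case 1: $\alpha_t\notin N(w)$.} We show that $w$ lies in a parabolic subgroup of type $A_4$. Put $\eta=\alpha+\alpha_t$. Then $\eta\notin X$, since otherwise $\alpha_t=\eta-\alpha\in X$. Let $\beta\in\Pi\setminus\{\alpha\}$. We have $(\beta,\alpha_t)\leq1$ by Lemma~\ref{lem:basic}(c). If $(\beta,\alpha_t)<0$, then Lemma~\ref{lem:basic}(a) forces $(\alpha,\beta)=0$ and $(\eta,\beta)=-1$. The middle root $\beta^*$ of $\Pi$ then has $(\eta,\beta^*)=-1+(\alpha_t,\beta^*)\leq0$, contrary to Lemma~\ref{lem:weights}(a). So $(\beta,\alpha_t)\in\{0,1\}$. Hence $t\Pi$ is a triad containing $\eta$, and $t\Pi=\Pi'$.

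The root $t\beta$ is simple. Indeed, if $t\beta=\beta$, it lies in $\Pi\cap\Pi'$ and is free. Otherwise it always precedes $\beta$, by Lemma~\ref{lem:basic}(c) applied to prefixes, so it is an end which is not a right end. Thus $\Pi=\{\alpha_s,t\alpha_a,t\alpha_b\}$ for some $a,b\in S$, and~\eqref{eq:parabolic} gives $w\in W_K$ with $K=\{s,t,a,b\}$.

As $\Pi$ contains a final end, we may assume that $a$ is adjacent to $t$. From $(\alpha_s,t\alpha_a)\geq-1$ we see that $a$ commutes with $s$. If $b$ were also adjacent to $t$, it would commute with $s$ and with $a$, and $\{\alpha_s,t\alpha_a,\alpha_b\}$ would be a third triad. So $b$ commutes with $t$. Since $\Pi$ has type $A_3$, $b$ is adjacent to exactly one of $s$ and $a$. Hence $K$ has type $A_4$.

\smallskip
\emph{Case 2: $\alpha':=\alpha_t$ belongs to $\Pi'\setminus\Pi$.} We show that this is impossible. By Lemma~\ref{lem:weights}(a), each neighbour $\beta$ of $\alpha$ in $\Pi$ has $(\beta,\alpha')\geq1$. It is therefore not simple, and so it is final. Likewise, each neighbour $\beta'$ of $\alpha'$ in $\Pi'$ has $(\beta',\alpha)\geq1$ and is final. In particular $(\beta,\beta')\in\{0,-1\}$.

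We can choose them with $(\beta,\beta')=0$. Indeed, if $(\beta,\beta')=-1$, each neighbour of $\beta$ has a positive product with $\beta'$. It is thus initial, and equal to $\alpha$. So $\alpha$ is the middle root of $\Pi$, and its other neighbour is orthogonal to $\beta'$ by Lemma~\ref{lem:weights}(a).

Put $\sigma=\alpha+\beta$ and $\sigma'=\alpha'+\beta'$. Then $(\sigma',\beta)\geq1$. If $\sigma'$ came after $F$, Lemma~\ref{lem:weights}(b) would give the triad $\{\beta,\ \sigma'-\beta,\ \theta'-\sigma'\}$, which is neither $\Pi$ nor $\Pi'$. So $\sigma'$ is in $X$ or comes before $F$. For the same reason, $\sigma$ is in $X'$ or comes before $F'$. Moreover $\sigma\neq\sigma'$, because
$$(\sigma-\sigma',\beta')=(\alpha,\beta')-1\quad\text{and}\quad(\sigma-\sigma',\alpha)=2-(\alpha,\beta')$$
cannot both vanish. It follows that $\sigma$ and $\sigma'$ occur in both orders. Now $(\sigma,\sigma')=(\alpha,\beta')+(\beta,\alpha')-1\geq1$. By Lemma~\ref{lem:basic}(d), one of $\sigma,\sigma'$ is the sum of the other and of an inversion. Then $\theta$ or $\theta'$ is a sum of four inversions, a contradiction.

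\smallskip
\emph{The remaining configuration.} Outside these two cases, $\alpha_t$ is a free end in $\Pi$ and a neighbour of $\alpha$. Now $\Pi$ always has exactly one initial end or exactly one final end, so the above argument or its dual applies. We may thus assume that $\Pi$ contains a free end. Then both the argument and its dual apply, and we may assume that this free end is the middle root. The same holds for $\Pi'$. We are left with
$$\Pi=\{\alpha,\mu,\rho\},\qquad\Pi'=\{\alpha',\mu',\rho'\},$$
where $\alpha,\alpha'$ are initial, $\rho,\rho'$ are final, and the middle roots $\mu,\mu'$ are free. By Lemma~\ref{lem:weights}(c) and its dual,
\begin{equation}\label{eq:orth}
\begin{gathered}
\text{the inversions before $F$ are orthogonal to $\alpha$ and $\mu$,}\\
\text{the inversions after $F$ are orthogonal to $\mu$ and $\rho$,}
\end{gathered}
\end{equation}
and similarly for $F'$. By Lemma~\ref{lem:cover}(a) and its dual, $\alpha'$ comes before $F$ and $\rho'$ after it, while $\alpha$ comes before $F'$ and $\rho$ after it. Therefore
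\begin{equation}\label{eq:theta}
(\theta',\alpha)=(\rho',\alpha),\qquad(\theta',\rho)=(\alpha',\rho).
\end{equation}

We claim that these two numbers are positive. Write $\alpha=\alpha_s$ and $\mu=\alpha_m$, and let $S_0$ be the set of generators whose simple roots are orthogonal to both. Reading a reduced word of $x$ from left to right, we deduce from~\eqref{eq:orth} that $x\in W_{S_0}$. So $I=\{s,m,r\}$ with $\rho=x\alpha_r$, and the coefficient of $\alpha$ in $\rho$ is zero. The element $xw_I$ sends $\alpha_s,\alpha_m,\alpha_r$ to $-\rho,-\mu,-\alpha$, so~\eqref{eq:orth} also gives $y\in W_{S_0}$. Write $\rho'=xw_I\lambda$ with $\lambda\in N(y)$, and put $j=(\rho',\alpha)=-(\lambda,\alpha_r)$. Then
$$w_I\lambda=\lambda+j(\alpha_s+\alpha_m+\alpha_r),$$
so $j$ is the coefficient of $\alpha$ in $\rho'$. By Lemma~\ref{lem:cover}(a), $\rho'$ is an inversion of an element whose only left descent is $s$. Hence this coefficient is positive. Exchanging $F$ and $F'$ completes the proof of the claim.

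By~\eqref{eq:orth} and~\eqref{eq:theta}, $\theta'$ comes neither before nor after $F$, so it lies in $X$. The only root of $X$ having a positive product with both $\alpha$ and $\rho$ is $\theta$. Hence $\theta=\theta'$. The simple roots $\alpha$ and $\alpha'$ thus have coefficient $1$ in $\theta$ and product $1$ with $\theta$, while $\mu$ and $\mu'$ are orthogonal to $\theta$.

Any other simple root $\alpha_t$ lies outside $N(w)$. If $(\theta,\alpha_t)>0$, then by Lemma~\ref{lem:basic}(c) we have $(\rho,\alpha_t)=1$ and $(\alpha,\alpha_t)=(\mu,\alpha_t)=0$, and $\{\alpha,\mu,\rho-\alpha_t\}$ is a third triad. So $(\theta,\alpha_t)\leq0$. Expanding $(\theta,\theta)=2$ now shows that $(\theta,\alpha_t)=0$ for all such $t$ in the support $K$ of $\theta$.

The set $K$ is connected, and the root $\theta$ has positive coefficients on $K$ and is dominant for $W_K$. By~\cite[Theorem 4.3]{Kac}, $K$ is of finite type, and $\theta$ is its highest root. Only in type $A$ does the highest root have a nonzero product with two simple roots. Finally, all the ends of $w$ are supported in $K$, so $w\in W_K$ by~\eqref{eq:parabolic}.
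\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The basis theorem}\label{sec:basis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Hecke algebra $\Hec$ is the free $\Z[q]$-module on $(T_w)_{w\in W}$, with $T_xT_y=T_{x\cdot y}$ and $T_s^2=(q-1)T_s+q$. We have $T_sC_I=C_IT_s=qC_I$ for $s\in I$. Let $J$ be the two-sided ideal generated by the $C_I$ with $I$ of type $A_3$, so that $\TL(W)=\Hec/J$.

\begin{theorem}\label{thm:basis}
For every simply laced Coxeter system, the images of the $T_w$ with $w$ two-step form a $\Z[q]$-basis of $\TL(W)$.
\end{theorem}

\subsection{Reduction to a confluence statement}

To an occurrence $F=(x,I,y)$ in $w$ we attach the element
$$g_F=T_xC_IT_y\in J.$$
It equals $T_w$ plus a combination of $T_z$ with $\ell(z)<\ell(w)$. By Theorem~\ref{thm:factor} and induction on the length, the two-step elements therefore span $\TL(W)$. We first recall the classical case (see for instance~\cite{RSS}).

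\begin{lemma}\label{lem:typeA}
Theorem~\ref{thm:basis} holds in finite type $A$.
\end{lemma}

\begin{proof}
Over $\Q(q)$ the Hecke algebra of $\mathfrak S_n$ is split semisimple, and its simple modules have the same dimensions $f^\lambda$ and branching rule as those of $\mathfrak S_n$~\cite{GP}. The modules killed by the $C_I$ are those with $\lambda_1\leq3$. The quotient thus has dimension $\sum_{\lambda_1\leq3}(f^\lambda)^2$. By the Robinson--Schensted correspondence, this is the number of $4321$-avoiding permutations, so our spanning set is linearly independent.
\end{proof}

Let $J_n$ be the $\Z[q]$-span of the $g_F$, for all occurrences $F$ in elements of length less than $n$. We shall prove the following for all $n\geq0$.
\begin{itemize}
\item[$(\mathrm A_n)$] If $F,F'$ are occurrences in the same element of length $n$, then $g_F-g_{F'}\in J_n$.
\item[$(\mathrm B_n)$] $T_sJ_n+J_nT_s\subseteq J_{n+1}$ for all $s\in S$.
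\end{itemize}
This implies Theorem~\ref{thm:basis}. Indeed, by the statements $(\mathrm B_n)$, the union of the $J_n$ is an ideal, so it equals $J$. By the statements $(\mathrm A_n)$, it is spanned by one $g_F$ for each element which is not two-step. By unitriangularity, these $g_F$ and the $T_w$ with $w$ two-step form a basis of $\Hec$.

Both statements are trivial for $n=0$. From now on, we assume $(\mathrm A_{n-1})$ and $(\mathrm B_{n-1})$.

\begin{proof}[Proof of $(\mathrm B_n)$]
By symmetry it suffices to treat $T_sg_F$, where $F=(x,I,y)$ is an occurrence in an element $w$ of length $n-1$. If $sw>w$, then $T_sg_F=g_{(sx,I,y)}$. Suppose that $sw<w$. If $\alpha_s=x\alpha_r$ with $r\in I$, then $T_sT_x=T_xT_r$, and $T_sg_F=qg_F$. Otherwise the triad of $F$ omits $\alpha_s$. Then $sw$ has a triad, and hence an occurrence $G$ by Theorem~\ref{thm:factor}. By $(\mathrm A_{n-1})$ we have $g_F=T_sg_G+h$ with $h\in J_{n-1}$. Thus
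$$T_sg_F=(q-1)T_sg_G+qg_G+T_sh\in J_n.\qedhere$$
\end{proof}

\subsection{Equivalent occurrences}

To prove $(\mathrm A_n)$, fix $w$ of length $n$, and write $F\sim F'$ if $g_F-g_{F'}\in J_n$. We may assume that $w$ is not a longest element of type $A_3$, since such an element has only one occurrence.

By a \emph{descent} $d$ of $w$ we mean a left or right descent, together with its side. Its \emph{root} is the corresponding end, so a free end is the root of two descents. Suppose that some triad omits the root of a left descent $s$. Then $sw$ has occurrences, by Theorem~\ref{thm:factor}. They give the occurrences $(x,I,y)$ in $w$ such that $sx<x$. By $(\mathrm A_{n-1})$ and $(\mathrm B_{n-1})$, these are all equivalent. The same holds on the right. In this way, every descent $d$ whose root is omitted by some triad determines an equivalence class $[d]$. Every occurrence lies in such a class, because $x$ and $y$ are not both trivial.

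\begin{lemma}\label{lem:links}\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $d,d'$ be descents with distinct roots $b,b'$. Suppose that a triad omits $b$ and $b'$, and also omits $b+b'$ if $d$ and $d'$ are on the same side. Then $[d]=[d']$.
\item Any two occurrences of the form $F=(e,I,y)$ and $F'=(x',I',e)$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s,s'$ be the two generators. If the sides are opposite, we can write $w=s\cdot u\cdot s'$, up to exchanging $d$ and $d'$. Otherwise $w=w_{\{s,s'\}}\cdot u$ or $w=u\cdot w_{\{s,s'\}}$. In each case $u$ has a triad by~\eqref{eq:split}, and hence an occurrence. The resulting occurrence in $w$ lies in both classes.

(b) By the lifting property~\cite[Proposition 2.2.7]{BB}, every element of $W_IwW_{I'}$ is below $w$ in the Bruhat order. Let $h$ be the sum of the $T_z$ over this double coset. Splitting it into cosets $W_Iz$ gives $h\in g_F+J_n$. Splitting it into cosets $zW_{I'}$ gives $h\in g_{F'}+J_n$.
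\end{proof}

A \emph{tetrad} consists of four indecomposable inversions whose sum is a root. If a root is a sum of at least four inversions, then $w$ has a tetrad: split the summands into indecomposable ones, and delete some of them by Lemma~\ref{lem:basic}(b). The proof of $(\mathrm A_n)$ now divides into two cases.

\subsection{Elements with a tetrad}

\begin{proposition}\label{prop:tetrad}
If $w$ has a tetrad, all its occurrences are equivalent.
\end{proposition}

\begin{proof}
Let $\Xi$ be a tetrad, and join two of its members if their product is $-1$. The six products add up to $-3$, and by Lemma~\ref{lem:basic}(b) there is no triangle. So there are two possibilities. Either the graph is a tree and the other products vanish, or it is a cycle $\beta_1\beta_2\beta_3\beta_4$ with $(\beta_1,\beta_3)=0$ and $(\beta_2,\beta_4)=1$. In both cases the four roots are distinct. Replacing two joined roots by their sum gives a triad, and this sum is not an end.

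Suppose first that some tetrad $\Xi$ omits an end $b_0$. For any other end $b$, one of the triads just described omits both $b$ and $b_0$. If $b$ and $b_0$ are ends on the same side, it also omits $b+b_0$, since the only decomposition of this vector into two inversions uses $b_0$. By Lemma~\ref{lem:links}(a), every descent with root $b_0$ has the same class as every descent with another root. Since $w$ has at least two ends, all the classes coincide.

Suppose now that every tetrad contains all the ends, and fix a tetrad $\Xi$. Let $\beta\in\Xi$ be a root which is not a left end. Take a minimal prefix $u$ with $\beta\in N(u)$, and a left end $\alpha$ of $u$, so that $\alpha\in\Xi$. We claim that $(\alpha,\beta)=1$. If not, Lemma~\ref{lem:cube} writes $\alpha+\beta$ as a sum of two inversions different from $\alpha$. Split these into indecomposable inversions. None of the pieces is $\alpha$, because $\beta$ is indecomposable. Adding the two other roots of $\Xi$ and deleting summands if necessary, we get a tetrad which omits $\alpha$. This contradiction proves the claim.

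By the claim and its dual, all four roots are free if $\Xi$ is a tree. In this case let $b=b'$ be a leaf. If $\Xi$ is a cycle, then $\beta_1,\beta_3$ are free, exactly one of $\beta_2,\beta_4$ is a left end, and exactly one is a right end. Say that $\beta_2$ is a left end. By Corollary~\ref{cor:forced} it always precedes $\beta_4$, so $\beta_4$ is the right end. In this case let $b=\beta_2$ and $b'=\beta_4$.

Let $d$ be the left descent with root $b$, and $d'$ the right descent with root $b'$. By Lemma~\ref{lem:links}(a), two descents on opposite sides have the same class if their roots are joined in $\Xi$. Hence every class is $[d]$ or $[d']$. The set $\Xi\setminus\{b'\}$ is a triad of left ends, so it is the triad of an occurrence $(e,I,y)$. This occurrence lies in $[d']$, because $b'$ is the only end it omits. Dually, $[d]$ contains an occurrence $(x',I',e)$. Lemma~\ref{lem:links}(b) gives $[d]=[d']$.
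\end{proof}

\subsection{Elements without a tetrad}

\begin{proposition}\label{prop:notetrad}
If $w$ has no tetrad, any two inequivalent occurrences in $w$ are crossing.
\end{proposition}

\begin{proof}
No root is a sum of four inversions, so all triads consist of indecomposable inversions. In particular, the condition on $b+b'$ in Lemma~\ref{lem:links}(a) always holds.

Let $F=(x,I,y)$ be an occurrence whose triad omits an end $b$. If some left descent of $x$ or right descent of $y$ has a root different from $b$, then by Lemma~\ref{lem:links}(a) $F$ lies in $[d]$ for every descent $d$ with root $b$. Otherwise exactly one of $x,y$ is trivial, since $b$ occurs only once in a root sequence. Then $F\in[d]$ for the descent $d$ with root $b$ on the nontrivial side.

Now let $F\not\sim F'$. If both triads omitted an end, the previous paragraph would show that $F$ and $F'$ lie in a common class $[d]$, or have the form of Lemma~\ref{lem:links}(b). So $\Pi\cup\Pi'$ contains all the ends. By Lemma~\ref{lem:cover}(b), condition (ii) of Definition~\ref{def:crossing} holds. We also see that occurrences with the same triad are equivalent, since every occurrence omits an end.

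Suppose that $\Pi$ contains no final end. By Lemma~\ref{lem:cover}(c), $\Pi'$ contains no initial end. Then $\Pi$ is the triad of an occurrence $(e,I_0,y_0)$, and $\Pi'$ is the triad of an occurrence $(x_0',I_0',e)$. Lemma~\ref{lem:links}(b) gives $F\sim F'$, a contradiction. So $\Pi$ contains a final end and $\Pi'$ contains an initial end. By symmetry, (iii) holds.

It remains to prove that there is no third triad. We first show that every triad contains $\Pi\cap\Pi'$. Suppose that this intersection is $\{\mu\}$. Then $w$ has five ends, and $\mu$ is the only free one. If some triad omits $\mu$, then so does the triad $\Pi''$ of some occurrence $F''$. This occurrence is inequivalent to $F$ or to $F'$, say to $F$. By what we have proved, $\Pi\cup\Pi''$ is the set of ends. So $\Pi\cap\Pi''$ consists of one free end, which is impossible as $\mu\notin\Pi''$.

A third triad would therefore omit some $b\in\Pi\setminus\Pi'$ and some $b'\in\Pi'\setminus\Pi$. We have $F'\in[d]$ and $F\in[d']$ for suitable descents with roots $b$ and $b'$. Lemma~\ref{lem:links}(a) would give $F\sim F'$. This proves (i).
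\end{proof}

\begin{proof}[Proof of $(\mathrm A_n)$ and of Theorem~\ref{thm:basis}]
Suppose that $F\not\sim F'$. By Propositions~\ref{prop:tetrad}, \ref{prop:notetrad} and~\ref{prop:crossing}, we have $w\in W_K$ with $K$ of finite type $A$. The difference $g_F-g_{F'}$ is a combination of $T_z$ with $z\in W_K$ and $\ell(z)<n$. By subtracting multiples of elements $g_G\in J_n$, for occurrences $G$ inside $W_K$, we reduce it to a combination of $T_z$ with $z$ two-step. The result lies in the ideal defining $\TL(W_K)$, so it is zero by Lemma~\ref{lem:typeA}. Hence $F\sim F'$, a contradiction.
\end{proof}

The reduction to two-step elements never increases the length, so we obtain the following.

\begin{corollary}\label{cor:growth}
The span in $\TL(W)$ of the products of at most $l$ generators $T_s$ is free, with a basis indexed by the two-step elements of length at most $l$. For every $K\subseteq S$, the natural map $\TL(W_K)\to\TL(W)$ is injective.
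\end{corollary}

\begin{remark}
We have not treated labels $m_{st}\geq4$, nor the quotients by symmetrizers of higher rank. The literal analogue of Theorem~\ref{thm:factor} for sums of four inversions is false. In type $D_4$, with central node $s_2$, the element whose inversions are all the positive roots except $\alpha_4$ has no factor $w_I$ with $|I|=4$. Yet the highest root is the sum of its inversions $\alpha_1$, $\alpha_2$, $\alpha_3$ and $\alpha_2+\alpha_4$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Enumeration of two-step elements and involutions}\label{sec:enum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $W^{TS}$ be the set of two-step elements, and $\bar W^{TS}$ the subset of those with $w^2=e$. By Theorem~\ref{thm:factor}, $W^{TS}$ is closed under taking inverses and factors.

\subsection{Finite types}

\begin{proposition}\label{prop:finite}
Let $W$ be finite. Let $\mathcal E$ be the set of its irreducible representations having no nonzero $W_I$-fixed vector for any $I$ of type $A_3$. Then
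$$|W^{TS}|=\sum_{E\in\mathcal E}(\dim E)^2,\qquad|\bar W^{TS}|=\sum_{E\in\mathcal E}\dim E.$$
In particular, for $n\geq4$,
\begin{align*}
|D_n^{TS}|&=\sum_{k=0}^n\frac1{k+1}\binom{2k}{k}\binom nk^2-\frac12\binom{2n}n,\\
|\bar D_n^{TS}|&=\sum_{k=0}^n\binom k{\lfloor k/2\rfloor}\binom nk-2^{n-1}+\frac12\binom n{n/2},
\end{align*}
where the last term is omitted if $n$ is odd.
\end{proposition}

\begin{proof}
Set $q=1$ in Theorem~\ref{thm:basis} and extend scalars to $\mathbb R$. Then $W^{TS}$ becomes a basis of $\prod_{E\in\mathcal E}\operatorname{End}(E)$, which gives the first formula. The anti-automorphism $w\mapsto w^{-1}$ permutes this basis, so its trace is $|\bar W^{TS}|$. On $\operatorname{End}(E)$ it is the transposition for an invariant inner product, whose trace is $\dim E$. This gives the second formula.

Let $E_{\lambda,\mu}$ be the representation of $B_n$ indexed by a pair of partitions with $|\lambda|=k$ and $|\mu|=n-k$. It has dimension $\binom nkf^\lambda f^\mu$. The restrictions of $E_{\lambda,\mu}$ and $E_{\mu,\lambda}$ to $D_n$ agree. They are irreducible unless $\lambda=\mu$, in which case they split into two halves exchanged by the graph automorphism~\cite{GP}.

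The parabolic subgroups of type $A_3$ in $D_n$ are conjugate under $B_n$ to $\mathfrak S_4$ or to $D_3$. By the branching rules, $E_{\lambda,\mu}$ has an $\mathfrak S_4$-fixed vector if and only if $\lambda_1+\mu_1\geq4$. It has a $D_3$-fixed vector if and only if $\max(\lambda_1,\mu_1)\geq3$. So we keep the pairs in which one partition has at most two columns and the other at most one. For partitions of $k$ with at most two columns, $\sum(f^\lambda)^2=\frac1{k+1}\binom{2k}k$ and $\sum f^\lambda=\binom k{\lfloor k/2\rfloor}$. The formulas follow by inclusion--exclusion, the term $\frac12\binom n{n/2}$ coming from the splitting for $\lambda=\mu=(1^{n/2})$.
\end{proof}

For example, $D_4$ has $148$ two-step elements, and $30$ of them satisfy $w^2=e$.

\subsection{Affine types}

Let $R$ be an irreducible simply laced finite root system of rank $n\geq2$. Denote its simple roots by $a_1,\dots,a_n$, its highest root by $\sum_ic_ia_i$, its Weyl group by $W_0$, and the longest element of $W_0$ by $w_0$. Let $W$ be the corresponding affine Weyl group. Call $K\subseteq\{1,\dots,n\}$ \emph{thin} if $\sum_{i\in K}c_i\leq2$. Let $d$ be the largest size of a thin set, and let $\bar d$ be the largest number of orbits of $-w_0$ on a thin set which it stabilizes.

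\begin{proposition}\label{prop:affine}
The numbers of elements of length $l$ in $W^{TS}$ and in $\bar W^{TS}$ are ultimately quasi-polynomials in $l$, of degrees $d-1$ and $\bar d-1$ respectively. These are the degrees listed in the introduction. For every specialization of $q$ in a field, $\TL(W)$ has Gelfand--Kirillov dimension $d$.
\end{proposition}

\begin{proof}
The roots of $W$ are the affine functions $a+k$, with $a\in R$ and $k\in\Z$. Let $R(w)$ be the set of linear parts of the inversions of $w$, which encodes Shi's sign type~\cite{Shi}. Then $w$ is two-step if and only if no three members of $R(w)$ add up to a root of $R$.

Write $w=t_\lambda u$, with $u\in W_0$ and $t_\lambda$ the translation by a vector $\lambda$ of the root lattice. The number of inversions with linear part $a$ is $\max(0,\epsilon_{a,u}-(a,\lambda))$. Here $\epsilon_{a,u}\in\{-1,0,1\}$ is independent of $\lambda$, and $\epsilon_{a,e}=0$. If $u$ and $R(w)$ are fixed, $\lambda$ thus ranges over the lattice points of a rational polyhedron, on which the length is an affine function with finite fibres. The condition $w^2=e$ amounts to $u^2=e$ and $u\lambda=-\lambda$. Both counting functions are therefore ultimately quasi-polynomials (see~\cite{Woods}).

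To find the degrees, grade $R$ by the sum of the coefficients indexed by $K$, and let $R_K$ be the set of roots of positive degree. We claim that three members of $R_K$ add up to a root if and only if $K$ is not thin. Necessity is clear. If $K$ is not thin, there is a root of degree $3$. Now any root of degree $j\geq2$ is a sum of roots of degrees $1$ and $j-1$. Indeed, conjugating by the simple reflections outside $K$, we may assume that its product with $a_i$ is nonpositive for $i\notin K$, and then some $a_i$ with $i\in K$ can be subtracted. This proves the claim.

Let $\lambda^+$ be the dominant conjugate of $\lambda$, and let $K=\{i:(a_i,\lambda^+)\geq2\}$. Then $R(w)$ contains a conjugate of $-R_K$, so $K$ is thin if $w$ is two-step. If moreover $w^2=e$, then $-w_0\lambda^+=\lambda^+$. Since $\ell(w)$ and $\|\lambda\|$ have the same order of magnitude, there are $O(l^d)$ two-step elements and $O(l^{\bar d})$ two-step involutions of length at most $l$.

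Conversely, let $\lambda$ be a dominant vector of the root lattice such that $K=\{i:(a_i,\lambda)>0\}$ is thin. Then $R(t_\lambda)=-R_K$, so $t_\lambda$ is two-step. The minimal element of $W_0t_\lambda W_0$ is a factor of $t_\lambda$, so it is two-step as well. If $-w_0\lambda=\lambda$, this double coset is closed under inversion, and its minimal element is an involution. Hence the two bounds have the right order, which gives the degrees.

The values of $d$ and $\bar d$ are read from the coefficients $c_i$ and the action of $-w_0$. The last assertion follows from Corollary~\ref{cor:growth}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKT} P.~Baumann, J.~Kamnitzer, and P.~Tingley. Affine Mirkovi\'c--Vilonen polytopes. \emph{Publ. Math. IH\'ES}, 120:113--205, 2014.

\bibitem{Bergman} G.~M. Bergman. The diamond lemma for ring theory. \emph{Adv. Math.}, 29:178--218, 1978.

\bibitem{BJNinv} R.~Biagioli, F.~Jouhet, and P.~Nadeau. Combinatorics of fully commutative involutions in classical Coxeter groups. \emph{Discrete Math.}, 338:2242--2259, 2015. arXiv:1411.4561.

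\bibitem{BJN} R.~Biagioli, F.~Jouhet, and P.~Nadeau. Fully commutative elements in finite and affine Coxeter groups. \emph{Monatsh. Math.}, 178:1--37, 2015.

\bibitem{BB} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter groups}. Springer, 2005.

\bibitem{BK} T.~Brzezi\'nski and J.~Katriel. Representation-theoretic derivation of the Temperley--Lieb--Martin algebras. arXiv:hep-th/9507128, 1995.

\bibitem{Fan} C.~K. Fan. \emph{A Hecke algebra quotient and properties of commutative elements of a Weyl group}. PhD thesis, MIT, 1995.

\bibitem{FS} C.~K. Fan and J.~R. Stembridge. Nilpotent orbits and commutative elements. \emph{J. Algebra}, 196:490--498, 1997.

\bibitem{GP} M.~Geck and G.~Pfeiffer. \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}. Oxford University Press, 2000.

\bibitem{Graham} J.~J. Graham. \emph{Modular representations of Hecke algebras and related algebras}. PhD thesis, University of Sydney, 1995.

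\bibitem{Hae} M.~H\"arterich. Murphy bases of generalized Temperley--Lieb algebras. \emph{Arch. Math.}, 72:337--345, 1999.

\bibitem{Humphreys} J.~E. Humphreys. \emph{Reflection groups and Coxeter groups}. Cambridge University Press, 1990.

\bibitem{Kac} V.~G. Kac. \emph{Infinite dimensional Lie algebras}. Cambridge University Press, third edition, 1990.

\bibitem{Kup} G.~Kuperberg. Spiders for rank 2 Lie algebras. \emph{Comm. Math. Phys.}, 180:109--151, 1996.

\bibitem{LS} S.~Levendorskii and Y.~Soibelman. Algebras of functions on compact quantum groups, Schubert cells and quantum tori. \emph{Comm. Math. Phys.}, 139:141--170, 1991.

\bibitem{RSS} K.~N. Raghavan, P.~Samuel, and K.~V. Subrahmanyam. RSK bases and Kazhdan--Lusztig cells. \emph{Ann. Inst. Fourier}, 62:525--569, 2012.

\bibitem{Shi} J.-Y. Shi. Sign types corresponding to an affine Weyl group. \emph{J. London Math. Soc.}, 35:56--74, 1987.

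\bibitem{St1} J.~R. Stembridge. On the fully commutative elements of Coxeter groups. \emph{J. Algebraic Combin.}, 5:353--385, 1996.

\bibitem{St3} J.~R. Stembridge. The enumeration of fully commutative elements of Coxeter groups. \emph{J. Algebraic Combin.}, 7:291--320, 1998.

\bibitem{Tenner} B.~E. Tenner. Reduced decompositions and permutation patterns. \emph{J. Algebraic Combin.}, 24:263--284, 2006.

\bibitem{Woods} K.~Woods. Presburger arithmetic, rational generating functions, and quasi-polynomials. \emph{J. Symb. Log.}, 80:433--449, 2015.

\end{thebibliography}

\end{document}
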